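\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rad}{\mathsf{R}}

\begin{document}

\title{On the $H$-Theorem for a Freely Cooling Granular Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an $H$-theorem for the Boltzmann equation of weakly inelastic hard spheres, valid for all data with finite entropy and third moment. The functional is the entropy relative to the cooling state plus an explicit convex correction, and it decays exponentially in the number of collisions per particle. Using the two temperature mixtures with which Einav estimated the entropy production of the Kac model, we show that the correction has the smallest possible order in the inelasticity.
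\end{abstract}

\tableofcontents

\section{Introduction}

Boltzmann's $H$-theorem rests on the reversibility of collisions. In a granular gas each collision reverses the normal relative velocity and multiplies it by a restitution coefficient $\alpha\in(0,1)$, so reversibility is lost. A spatially homogeneous gas of such spheres is described by
\begin{equation}\label{eq:B}
\partial_tf=Q(f,f)=Q^+(f,f)-\nu_ff,\qquad \nu_f=f*|\cdot|,\qquad v\in\R^3,
\end{equation}
where
\[
\int Q^+(f,g)\varphi\,dv=\iiint f(v)g(v_*)|u\cdot n|\,\varphi(v')\,dv\,dv_*\,dn
\]
with
\[
u=v-v_*,\qquad v'=v-\beta(u\cdot n)n,\qquad v_*'=v_*+\beta(u\cdot n)n,\qquad\beta=\frac{1+\alpha}2 .
\]
Here $dn$ is the surface measure of $\mathbb S^2$ divided by $2\pi$, so that $\int|u\cdot n|\,dn=|u|$. All solutions will be probability densities with mean zero.

The gas loses energy, and $f_t$ collapses to a Dirac mass. One therefore follows its shape,
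\[
g_t(v)=\ell(t)^3f_t(\ell(t)v),\qquad \ell(t)^2=\frac13\int f_t|v|^2dv .
\]
The shape belongs to the set $\cP$ of probability densities with mean zero and second moment $3$. The natural clock is the mean number of collisions undergone by a particle,
\[
\tau(t)=\int_0^t\iint f_s(v)f_s(v_*)|u|\,dv\,dv_*\,ds .
\]
A solution whose shape $G=G_\alpha$ does not change is called a homogeneous cooling state. Mischler and Mouhot proved that such a state exists (\cite{MM1}), and that its shape is unique when $\alpha$ is close to $1$ (\cite{MM2}). It is not a Maxwellian.

What should replace Boltzmann's functional? Marconi, Puglisi and Vulpiani (\cite{MPV}) proposed the entropy relative to the steady state for driven gases. Garc\'ia de Soria, Maynar, Mischler, Mouhot, Rey and Trizac (\cite{GS}) studied this proposal for both driven and unforced gases. For \eqref{eq:B} the candidate is
\[
H(g|G)=\int g\log\frac gG\,dv .
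\]
Simulations support it, but Meg\'ias and Santos (\cite{MS}), who tested it extensively, record that finding an entropy-like Lyapunov functional for \eqref{eq:B} is an unsolved problem.

The closest rigorous result that we know is \cite[Theorem 1.1(v)]{MM2}. It gives a Lyapunov functional for data that are bounded in a high order Sobolev space, have a bounded stretched exponential moment, and lie above $M_0^{-1}e^{-M_0|v|^8}$. Both the functional and the admissible range of $\alpha$ are chosen after these bounds on the data.

We solve the problem for weak inelasticity, with one functional and one range of $\alpha$ for all data. No smoothness, lower bound or size restriction is needed. The functional is
\[
\cH_\eta(g)=H(g|G)+\eta W(g),\qquad W(g)=\int|v|^k\big(\sqrt g-\sqrt G\big)^2dv .
\]
It is local and strictly convex, and it vanishes only at $G$. We also find the order of the smallest admissible $\eta$.

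\begin{thm*}
Let $2<k\le\frac52$. There are constants $\alpha_0<1$ and $A_0,A_1,\eta_0,c>0$, depending only on $k$, such that the following holds for $\alpha_0\le\alpha<1$.

$(i)$ If $A_1(1-\alpha)^{k-2}\le\eta\le\eta_0$, then every solution of \eqref{eq:B} whose initial datum has finite entropy and third moment satisfies
\[
\cH_\eta(g_t)\le e^{-c\eta(\tau(t)-\tau(s))}\,\cH_\eta(g_s),\qquad0\le s\le t .
\]

$(ii)$ If $0\le\eta\le A_0(1-\alpha)^{k-2}$, then $\cH_\eta$ increases by at least $\frac12$ along a solution that starts from a mixture of two Maxwellians.
\end{thm*}
(See Theorems \ref{thm:H} and \ref{thm:sharp} in Section \ref{sec:H}.)

The choice $\eta=A_1(1-\alpha)^{k-2}$ gives a functional that tends to Boltzmann's relative entropy as $\alpha\to1$. The choice $\eta=\eta_0$ gives a rate of decay independent of $\alpha$.

The starting point is Einav's work on the Kac model (\cite{E}). Write $M_a$ for the centered Maxwellian of temperature $a$, and $M=M_1$. In the mixture
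\begin{equation}\label{eq:mix}
F_\delta=\delta M_{\frac1{2\delta}}+(1-\delta)M_{\frac1{2(1-\delta)}}
\end{equation}
a fraction $\delta$ of the particles carries half of the energy. Such mixtures were used by Bobylev and Cercignani (\cite{BC}) and by Carlen, Carvalho, Le Roux, Loss and Villani (\cite{CCLLV}). Einav's idea was to tie $\delta$ to the number of particles, and to prove a Gaussian approximation uniform enough to permit this.

We tie $\delta$ to the inelasticity. It turns out that $-\log G$ is close to $|v|^2/2$ at large speeds well below $(1-\alpha)^{-1}$, and grows at most linearly beyond that scale. If $\sqrt\delta$ is a small multiple of $1-\alpha$, then $H(F_\delta|G)$ overlooks the energy of the hot particles, and it grows when collisions bring this energy to lower speeds. The term $\eta W$ accounts for the hidden energy once $\eta$ is of order $(1-\alpha)^{k-2}$. Most of the paper is spent showing that there is no other obstruction.

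Section \ref{sec:profile} collects known facts on \eqref{eq:B} and on $G$. Section \ref{sec:approx} proves the uniform Maxwellian approximation of $G$, and Section \ref{sec:production} uses it to bound the entropy production from below. Section \ref{sec:H} proves the main result, and Section \ref{sec:final} discusses its limits. The Appendix contains the facts about a single collision that are used throughout.

\section{The Cooling Profile $G_\alpha$}\label{sec:profile}

From now on $k\in(2,\frac52]$ is fixed, and
\[
\ep=1-\alpha,\qquad\mu=\ep^{k-2},\qquad\jp v=\sqrt{1+|v|^2},\qquad\|f\|_{L^1_p}=\int|f|\jp v^pdv .
\]
Note that $\ep\le\mu$. Positive constants $c,C$ depend only on $k$ unless a subscript says otherwise, and $\ep$ is always small in terms of $k$. We write $f_*=f(v_*)$, $f'=f(v')$ and so on.

We use two results from the literature. The first is the Cauchy theory of \cite{MMR}. For $f_0\in L^1_3$, equation \eqref{eq:B} has a unique solution in $C([0,\infty);L^1_2)\cap L^\infty_{\rm loc}([0,\infty);L^1_3)$. It conserves mass and momentum. Moments that are initially finite stay locally bounded, and all moments are finite for $t>0$. Two solutions satisfy
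\begin{equation}\label{eq:stab}
\|f_t-\tilde f_t\|_{L^1_2}\le\|f_0-\tilde f_0\|_{L^1_2}\exp\Big(C\int_0^t\|f_s+\tilde f_s\|_{L^1_3}ds\Big).
\end{equation}
In our notation the energy balance reads
\begin{equation}\label{eq:ell}
\dot\ell=-\kappa(g_t)\ell^2,\qquad\kappa(g)=\frac{1-\alpha^2}{48}\iint gg_*|u|^3dv\,dv_* .
\end{equation}

The second is \cite[Theorem 1.1]{MM1} together with \cite[Theorem 1.1(i),(ii)]{MM2}. For $\alpha$ close to $1$ there is a unique cooling profile $G\in\cP$, and it is a positive Schwartz function. With $\kappa=\kappa(G)$ it solves $\kappa\nabla\cdot(vG)=Q(G,G)$, that is,
\begin{equation}\label{eq:q}
q:=\frac{Q^+(G,G)}G-\nu_G=\kappa\,(3+v\cdot\nabla\log G).
\end{equation}
For every $m$,
\begin{equation}\label{eq:MM}
\|G-M\|_{W^{m,1}}+\int|G-M|e^{c|v|}dv\le C_m\ep .
\end{equation}
To be precise, \cite{MM2} uses another dilation of the profile, and shows that it is a $C^1$ function of $\alpha\in[\alpha_*,1]$ in these norms, equal to a Maxwellian at $\alpha=1$. Rescaling to temperature one gives \eqref{eq:MM}.

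\begin{lem}\label{lem:G}
The profile satisfies

$(i)$ $\|G-M\|_\infty\le C\ep$, $|\nu_G-\nu_M|\le C\ep\jp v$ and $c\ep\le\kappa\le C\ep$.

$(ii)$ $e^{-C\jp v/\ep}\le G\le\min(\frac14,Ce^{-c|v|})$.

$(iii)$ $\int Gq^2\jp v^6dv\le C\ep^2$.
\end{lem}
\begin{proof}
Part $(i)$ and the bound $G\le\frac14$ follow from \eqref{eq:MM} and the Sobolev embedding. Interpolating between $L^1$ and $C^3$ on unit balls gives $G+|\nabla G|+|D^2G|\le Ce^{-c|v|}$.

Every $g\in\cP$ satisfies, by Jensen's inequality,
\begin{equation}\label{eq:nu}
|v|\le\nu_g(v)\le2\jp v .
\end{equation}
Hence \eqref{eq:q} gives $v\cdot\nabla\log G\ge-C\jp v/\ep$. Since $G\ge c$ on the unit ball, integration along rays completes $(ii)$.

For any $j$ the function $y=\jp v^jG$ is nonnegative and bounded by $C_j$ in $C^2$. Taylor's formula gives $|\nabla y|^2\le C_jy$, and so $|\nabla G|^2/G\le C_j\jp v^{-j}$. Now $(iii)$ follows from \eqref{eq:q}.
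\end{proof}

\section{Uniform Maxwellian Approximation}\label{sec:approx}

Estimate \eqref{eq:MM} says little about
\[
\phi=\log\frac GM
\]
once $|v|^2$ is much larger than $\log(1/\ep)$, while the hot particles in our mixture will have speeds of order $1/\ep$. In this section we bound $\phi$ everywhere by sliding barriers against $G$. Comparison arguments for the Boltzmann equation were developed by Gamba, Panferov and Villani (\cite{GPV1,GPV2}). Here we need the exact Maxwellian, with an error that vanishes with $\ep$.

By Lemma \ref{lem:G}$(i)$, for each $R$ and all sufficiently small $\ep$,
\begin{equation}\label{eq:local}
|\phi|\le C_R\,\ep\quad\text{on }\{|v|\le R\}.
\end{equation}
The pre-collisional velocities $\check v,\check v_*$ are described in Lemma \ref{lem:coll}.

\begin{lem}\label{lem:lower}
$\phi\ge-C\ep\jp v^k$.
\end{lem}
\begin{proof}
Let $\omega=1+|v|^k$ and $\Lambda=\sup(-\phi/\omega)$. Let $R\ge1$ be large and $K>\max(1,C_R)$, and suppose that $\Lambda\ge K\ep$. By Lemma \ref{lem:G}$(ii)$, $\phi\to+\infty$ at infinity, so the supremum is attained at some $v$. By \eqref{eq:local}, $|v|>R$.

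Thus $G\ge Me^{-\Lambda\omega}$, with equality at $v$. In particular $v\cdot\nabla\log G\le0$ at this point, and \eqref{eq:q} gives
\[
\frac{Q^+(G,G)}G(v)\le\nu_M(v)+C\ep|v| .
\]
On the other hand, Lemma \ref{lem:coll}, the inequality $e^x\ge1+x$ and Lemma \ref{lem:povzner} give
\begin{align*}
\frac{Q^+(G,G)}G(v)&\ge\iint|u\cdot n|M_*\exp\Big(\Lambda\big(\omega(v)-\omega(\check v)-\omega(\check v_*)\big)-C\ep|u|^2\Big)dv_*dn\\
&\ge\nu_M(v)+\Lambda\big(c|v|^{k+1}-C|v|^k\big)-C\ep|v|^3 .
\end{align*}
Since $\ep\le\Lambda$, we get $|v|^{k+1}\le C|v|^3$ with $C$ independent of $R$ and $K$. This is false if $R$ is large. Hence $\Lambda<K\ep$.
\end{proof}

\begin{lem}\label{lem:upper}
$\phi\le C\ep\jp v^3$.
\end{lem}
\begin{proof}
For $0<\Lambda\le1$ let
\[
\Psi(s)=\frac12\int_0^s(1+\Lambda\sqrt x)^{-4/3}dx,\qquad B_\Lambda(v)=(2\pi)^{-3/2}e^{\Lambda-\Psi(|v|^2)} .
\]
The barrier $B_\Lambda$ increases with $\Lambda$, its logarithm is $O_\Lambda(|v|^{2/3})$ at infinity, and
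\[
Me^\Lambda\le B_\Lambda\le Me^{\Lambda(1+|v|^3)} .
\]
It is therefore enough to prove $G\le B_{K\ep}$ for some constant $K$. We will first choose $\theta\le1$ and $R\ge2$, then $\Lambda_0\le1$ and $K>\max(1,C_R)$, and only then take $\ep$ small.

By Lemma \ref{lem:G}, $G\le B_{\Lambda_0}$ for small $\ep$. Let $\Lambda$ be the least number in $[K\ep,\Lambda_0]$ with $G\le B_\Lambda$, and suppose that $\Lambda>K\ep$. As $G/B_{K\ep}\to0$ at infinity, $G$ touches $B=B_\Lambda$ at some point $v$, and $|v|>R$ by \eqref{eq:local}. Put $P=1+\Lambda|v|$. From \eqref{eq:q},
\begin{equation}\label{eq:touch}
\Xi:=\frac{Q^+(B,B)}B(v)\ge\nu_G(v)-\kappa|v|^2P^{-4/3}.
\end{equation}

Since $\Psi$ is concave, $\Omega(s,t)=\Psi(s)+\Psi(t)-\Psi(s+t)$ is nonnegative and nondecreasing in each variable. Also, $|\check v|^2+|\check v_*|^2\ge|v|^2+|v_*|^2$ and
\[
\Psi(|v|^2+|v_*|^2)-\Psi(|v|^2)\ge\tfrac12|v_*|^2(P+\Lambda|v_*|)^{-4/3}.
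\]
Lemma \ref{lem:coll} now gives
\begin{equation}\label{eq:Xi}
\Xi\le\int m(v_*)\int|u\cdot n|\,e^{-\Omega(|\check v|^2,|\check v_*|^2)}dn\,dv_*,
\end{equation}
where
\[
m(v_*)=\frac{e^\Lambda}{\alpha^2(2\pi)^{3/2}}\exp\Big(-\frac{|v_*|^2}{2(P+\Lambda|v_*|)^{4/3}}\Big).
\]
Under the probability measure $|u\cdot n|\,dn/|u|$, each of $\check v,\check v_*$ is uniform on a sphere of radius at least $|u|/2$. We will also use that the part of any sphere inside a ball of radius $r$ has area at most $4\pi r^2$.

\emph{Case 1: $\Lambda|v|\le\theta$.} Here $m(v_*)\le Ce^{-c|v_*|^{2/3}}$ and
\[
0\le m-M\le m\log(m/M)\le C\Lambda|v|\jp{v_*}^3m .
\]
Hence $\int|u|\,m\,dv_*\le\nu_M(v)+C\Lambda|v|^2$. If $|v_*|\le1$, both spheres have radius at least $|v|/4$, so $|\check v|,|\check v_*|\ge|v|/8$ with probability at least $\frac12$. On that event, with $s=|v|^2/64$,
\[
\Omega(|\check v|^2,|\check v_*|^2)\ge\int_0^s\big(\Psi'(x)-\Psi'(x+s)\big)dx\ge c\Lambda|v|^3 .
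\]
Thus $\Xi\le\nu_M(v)+C\Lambda|v|^2-c|v|\min(1,\Lambda|v|^3)$, while \eqref{eq:touch} gives $\Xi\ge\nu_M(v)-C\Lambda|v|^2$. It follows that
\[
\min(1,\Lambda|v|^3)\le C\Lambda|v|,
\]
with $C$ independent of $\theta,R,\Lambda_0,K$. We fix $\theta<1/C$ and $R^2>C$, which makes this impossible.

\emph{Case 2: $\Lambda|v|>\theta$.} Let $s\le t$ be the two numbers $|\check v|^2,|\check v_*|^2$. Then $\Lambda\sqrt t\ge\theta/\sqrt2$. For $x\le s$ we have $\sqrt{x+t}-\sqrt x\ge(\sqrt2-1)\sqrt t$, and hence $\Psi'(x+t)\le(1-c_\theta)\Psi'(x)$. Integrating over $[0,s]$,
\[
\Omega(s,t)\ge c_\theta\Psi(s)\ge\tfrac12c_\theta\,s(1+\sqrt s)^{-4/3}.
\]
So $e^{-\Omega}\le C_\theta(\jp{\check v}^{-4}+\jp{\check v_*}^{-4})$. The surface integral of $\jp\cdot^{-4}$ over any sphere is at most $C$, so the inner integral in \eqref{eq:Xi} is at most $C_\theta/|u|$. The substitution $v_*=P^{2/3}y$ shows that $\int m\le CP^2$. Since $m$ is radial, Newton's theorem gives
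\[
\Xi\le C_\theta\frac{P^2}{|v|}\le C'_\theta\Lambda_0^2|v| .
\]
But \eqref{eq:touch} and \eqref{eq:nu} give $\Xi\ge(1-\kappa/\Lambda)|v|\ge(1-C/K)|v|$. This is a contradiction for $\Lambda_0$ small and $K$ large.
\end{proof}

\begin{thm}\label{thm:approx}
For all $v\in\R^3$,
\[
\Big|\log\frac{G(v)}{M(v)}\Big|\le C\min\big(\ep\jp v^3,\ \mu\jp v^k\big).
\]
\end{thm}
\begin{proof}
Since $G\le\frac14$, we also have $\phi\le C\jp v^2$. Combine this with Lemmas \ref{lem:lower} and \ref{lem:upper} and with $\min(\ep x^3,x^2)\le\mu x^k$.
\end{proof}

The theorem measures how far $G$ is from detailed balance. Define
\[
dJ=\tfrac12GG_*|u\cdot n|\,dv\,dv_*\,dn,\qquad\lambda=\alpha^2\frac{G'G_*'}{GG_*},\qquad Z=\sqrt{1+|v|^2+|v_*|^2}.
\]
For a function $F$ of $(v,v_*,n)$ write $F'=F(v',v_*',n)$. By Lemma \ref{lem:coll},
\begin{equation}\label{eq:J}
\int\lambda F'dJ=\int F\,dJ,\qquad\alpha Z\le Z'\le Z .
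\end{equation}

\begin{cor}\label{cor:lambda}
$|\log\lambda|\le C\min(\ep Z^3,\mu Z^k)$ and $q\ge-C\mu\jp v^k$.
\end{cor}
\begin{proof}
The first bound follows from
\[
\log\lambda=2\log\alpha+\tfrac14(1-\alpha^2)(u\cdot n)^2+\phi'+\phi_*'-\phi-\phi_* .
\]
Next, $q=\iint|u\cdot n|G_*\big(\lambda(\check v,\check v_*,n)^{-1}-1\big)dv_*dn$ and $\lambda^{-1}-1\ge-\min(1,|\log\lambda|)$. Therefore
\[
q\ge-C\jp v\min(1,\ep\jp v^3)\ge-C\ep^{(k-1)/3}\jp v^k .
\]
Finally, $(k-1)/3\ge k-2$ because $k\le\frac52$.
\end{proof}

\section{Entropy Production}\label{sec:production}

In this section we differentiate $\cH_\eta$, for $0<\eta\le1$, and estimate the resulting terms one at a time. We work with square roots of densities, as is done in hydrodynamic limits (\cite{GSR}). For $g\in\cP$ let
\[
h=\frac gG,\qquad\xi=\sqrt h-1,\qquad N_p=\int G\xi^2\jp v^pdv,\qquad\sigma=\frac{\kappa(g)}{\kappa}.
\]
Since $G\xi^2\le g+G$, and $N_p$ is log-convex in $p$,
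\begin{equation}\label{eq:N}
N_0\le2,\qquad N_2\le8,\qquad N_3N_k\le N_2N_{k+1}\le8N_{k+1}.
\end{equation}
On pairs of velocities we use
\[
a=hh_*,\qquad b=\sqrt a-1=\xi\sqrt{h_*}+\xi_*,\qquad E=\xi^2+\xi_*^2+\xi^2\xi_*^2 .
\]
From $Z^k|u|\le C(\jp v^{k+1}+\jp{v_*}^{k+1})$ and $N_0\le2$ we get
\begin{equation}\label{eq:E}
\int Z^kE\,dJ\le CN_{k+1}.
\end{equation}

Call $g\in\cP$ \emph{regular} if it is bounded, has moments of all orders, and lies above a positive multiple of some Maxwellian. Throughout this section $g$ is regular. This only serves to justify the computations, and no constant depends on it. Define the entropy production by $\cD_\eta(g)=-(\cA+\eta\cB+\cR)$, where
\begin{align*}
\cA&=\int Q(g,g)\log h-2\int Q(G,G)\,\xi,\\
\cB&=\int|v|^k\Big((1-h^{-1/2})\,Q(g,g)-\xi\,Q(G,G)\Big),\\
\cR&=-(\sigma-1)\int Gq\xi\,(2+\eta|v|^k)-\sigma\int Gq\xi^2+\eta k\kappa(g)W(g).
\end{align*}
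By Lemma \ref{lem:G} all the terms are integrable, except possibly $|v|^kh^{-1/2}Q^+(g,g)$ and $Gq_+\xi^2$. These two are nonnegative and carry a minus sign, so $\cD_\eta(g)\in(-\infty,\infty]$.

\begin{lem}\label{lem:derivative}
Let $f_0$ lie between positive multiples of two Maxwellians. Then $g_t$ is regular, $\cH_\eta(g_t)$ is locally absolutely continuous, and
\[
\frac d{dt}\cH_\eta(g_t)=-\ell(t)\,\cD_\eta(g_t)\quad\text{for a.e. }t .
\]
\end{lem}
\begin{proof}
On bounded time intervals all moments are bounded, and $f_t\ge f_0e^{-t(|v|+2\ell(0))}$. By Lemma \ref{lem:radon} the Radon transform satisfies $\Rad f_t\le\Rad f_0+t/\beta$. By the same lemma $Q^+(f_t,f_t)$ is bounded, and hence so is $f_t$.

Let $G^\ell=\ell^{-3}G(\cdot/\ell)$. From \eqref{eq:ell} and \eqref{eq:q} we get $\partial_tG^\ell=\sigma Q(G^\ell,G^\ell)$. By scaling,
\[
\cH_\eta(g_t)=\int\Big(f\log\frac f{G^\ell}-f+G^\ell+\eta\ell^{-k}|v|^k\big(\sqrt f-\sqrt{G^\ell}\big)^2\Big)dv .
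\]
For almost every $v$ the integrand is absolutely continuous in $t$. We differentiate it and integrate in $t$ and $v$. The two exceptional terms named above have the same sign and all the others are integrable, so Tonelli's theorem shows that these two are integrable as well. Scaling back,
\begin{align*}
\frac1\ell\frac d{dt}\cH_\eta(g_t)={}&\int Q(g,g)\log h-\sigma\int Gq\,(h-1)\\
&+\eta\int|v|^k\big((1-h^{-1/2})Q(g,g)-\sigma\xi Gq\big)+\eta k\kappa(g)W(g).
\end{align*}
It remains to substitute $h-1=2\xi+\xi^2$ and $Gq=Q(G,G)$.
\end{proof}

\begin{lem}\label{lem:R}
$\cR\le C\mu N_{k+1}$.
\end{lem}
\begin{proof}
We have $\kappa(g)-\kappa=\frac{1-\alpha^2}{48}\iint(g-G)(g+G)_*|u|^3$. Use $|u|^3\le4(|v|^3+|v_*|^3)$, $\|g-G\|_{L^1}\le2$ and $|g-G|\le G(2|\xi|+\xi^2)$ to get
\[
|\sigma-1|\le C\|g-G\|_{L^1_3}\le C\big(\sqrt{N_0}+N_3\big).
\]
By Lemma \ref{lem:G}$(iii)$ the first term of $\cR$ is at most $C\ep(\sqrt{N_0}+N_3)\sqrt{N_0}\le C\ep N_3$. By Corollary \ref{cor:lambda} the other two are at most $C\mu(1+N_3)N_k$. Now apply \eqref{eq:N}.
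\end{proof}

The next lemma is the reason for our choice of correction. Collisions break up fast particles, and $W$ detects this whatever the shape of $g$.

\begin{lem}\label{lem:Bterm}
There are $c_1,C_1>0$ such that $\cB\le-c_1N_{k+1}+C_1N_0$.
\end{lem}
\begin{proof}
For $s>0$ we have $a(1-1/s)-(s-1)\le a+1-2\sqrt a=b^2$. Apply this in the gain terms with $s=\sqrt{h'}$ and $s=\sqrt{h_*'}$, and compute the loss terms exactly. The result is
\[
\cB\le\int(|v'|^k+|v_*'|^k)\,b^2dJ-\int G\xi^2|v|^k\nu_g-\int G\xi|v|^k(\nu_g-\nu_G).
\]
The Cauchy--Schwarz inequality gives $|\nu_g-\nu_G|\le\jp v\|g-G\|_{L^1_1}\le C\jp v\sqrt{N_0}$, so the last term is at most $CN_0$. By \eqref{eq:nu} the middle term is at most $-\int G\xi^2|v|^{k+1}$.

By symmetry, the first term is twice the integral over $|v_*|\le|v|$. Take $\gamma<1$ from Lemma \ref{lem:povzner} and fix $\theta>0$ with $(1+\theta)\gamma<1$. Since $b^2\le(1+\theta)\xi^2h_*+C\xi_*^2$, the first term is at most
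\[
(1+\theta)\iint G\xi^2g_*\big(\gamma|v|^{k+1}+C|v|^k|v_*|\big)+C\iint G|v|^{k+1}G_*\xi_*^2 .
\]
Altogether $\cB\le-c\int G\xi^2|v|^{k+1}+CN_k$. Treating large and small $|v|$ separately gives the claim.
\end{proof}

We turn to the relative entropy. Let
\[
D=\int_{\{\mu Z^k\le1\}}(b'-b)^2dJ .
\]

\begin{lem}\label{lem:Aterm}
$\cA\le-D+C\mu N_{k+1}$.
\end{lem}
\begin{proof}
Write $\Delta\xi=\xi'+\xi_*'-\xi-\xi_*$. Then
\[
\cA=\int I\,dJ,\qquad I=a\log\frac{a'}a-2\Delta\xi .
\]
Let $U=a-1-2\xi-2\xi_*=b^2+2\xi\xi_*$, so that $|U|\le4E$. By \eqref{eq:J} and \eqref{eq:E} it is enough to prove the pointwise bound
\begin{equation}\label{eq:pointwise}
I\le\lambda U'-U-\mathbf 1_{\{\mu Z^k\le1\}}(b'-b)^2+C\mu Z^k(E+\lambda E').
\end{equation}

Suppose that $\mu Z^k\le1$. The inequality $\log x\le2(\sqrt x-1)$ gives
\[
I\le a'-a-(b'-b)^2-2\Delta\xi=U'-U-(b'-b)^2 .
\]
Corollary \ref{cor:lambda} gives $|1-\lambda|\le C\mu Z^k\lambda$ here, and \eqref{eq:pointwise} follows.

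Suppose that $\mu Z^k>1$. Then $|\lambda U'-U|\le4\mu Z^k(E+\lambda E')$, so we only need $I\le C\mu Z^k(E+\lambda E')$. We consider two cases.

If $E\le1$, we use $a\log s-s+1\le a\log a-a+1$ with $s=\sqrt{h'}$ and $s=\sqrt{h_*'}$. This yields
\begin{equation}\label{eq:smallE}
I\le3(a\log a-a+1)-U\le3(a-1)^2+4E\le CE .
\end{equation}
Note that \eqref{eq:smallE} holds for all values of $Z$.

If $E>1$, let $\lambda_0=\min(\lambda,1)$. We have $a\le4(1+E)\le8E$, $a'\le4(1+E')$ and $-2\Delta\xi\le4+2|\xi|+2|\xi_*|\le8E$. Since $a\log(\lambda_0a'/a)\le\lambda_0a'$,
\[
I\le\lambda_0a'+a\log\frac1{\lambda_0}+8E\le4\lambda E'+C(1+|\log\lambda|)E .
\]
Corollary \ref{cor:lambda} completes the proof.
\end{proof}

It remains to absorb the term $C_1N_0$ of Lemma \ref{lem:Bterm}. This is only needed when $N_{k+1}$ is comparable to $N_0$, which rules out states such as \eqref{eq:mix}. The proof uses two known properties of the gain term: its iterate is regularizing (Abrahamsson, \cite{Ab}), and it is compact (Lions, \cite{L}; we use the Fourier approach of \cite{BD}).

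\begin{lem}\label{lem:coercive}
For every $K$ there are $c_K,\ep_K>0$ such that $D\ge c_KN_0$ whenever $\ep\le\ep_K$ and $N_3\le KN_0$.
\end{lem}
\begin{proof}
If not, there are $\alpha_j\to1$ and $g_j$ with $r_j^2:=N_0>0$, $N_3\le Kr_j^2$ and $D=o(r_j^2)$. Put
\[
X_j=\frac{\sqrt{g_j}-\sqrt{G_j}}{r_j},\qquad B_j=X_j\otimes\sqrt{g_j}+\sqrt{G_j}\otimes X_j=\frac{\sqrt{G_j\otimes G_j}\;b}{r_j}.
\]
Then $\|X_j\|_{L^2}=1$, and $X_j^2$ and $g_j$ are bounded in $L^1_3$. Along a subsequence $r_j\to r$, and $X_j\rightharpoonup X$ and $\sqrt{g_j}\rightharpoonup x=\sqrt M+rX\ge0$ weakly in $L^2$.

Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(|u\cdot n|\,dv\,dv_*dn)$, and let primes refer to collisions with coefficient $\alpha_j$. Then $\|F'\|=\|F\|/\alpha_j$, and $\|ZB_j\|$ is bounded. We have
\[
B_j'-B_j=r_j^{-1}\sqrt{G_j\otimes G_j}\,(b'-b)+(1-\alpha_j\lambda^{-1/2})B_j' .
\]
On $\{Z\le L\}$ both terms tend to zero in norm, because $D=o(r_j^2)$ and $\lambda\to1$ uniformly there. On $\{Z>L\}$ the norms of $B_j$ and $B_j'$ are $O(1/L)$. Hence
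\begin{equation}\label{eq:almost}
\|B_j'-B_j\|\to0 .
\end{equation}

\emph{Step 1: $x$ is not identically zero.} Let $V_j=\sqrt{g_j\otimes g_j}=\sqrt{G_j\otimes G_j}+r_jB_j$. The same splitting, with \eqref{eq:almost}, gives $\|\alpha_jV_j'-V_j\|\to0$. Since
\[
\int Q(g_j,g_j)\varphi=\iiint|u\cdot n|\big(V_j^2-\alpha_j^2(V_j')^2\big)\varphi(v'),
\]
we get $Q(g_j,g_j)\to0$ in $L^1$.

The bound on the third moment gives $\int g_j|v|\ge9/\int g_j|v|^3\ge c_K$. With \eqref{eq:nu} and the triangle inequality, this yields $\nu_{g_j}\ge c_K\jp v$. Therefore $g_j\le C_KQ^+(g_j,g_j)+\rho_j$, where $0\le\rho_j\to0$ in $L^1_1$. Insert this bound in the second argument of $Q^+$ and use Lemma \ref{lem:radon}:
\[
g_j\le C_K\,g_j*|\cdot|^{-1}+o(1)\quad\text{in }L^1 .
\]
The convolution is bounded in $L^2_{\rm loc}$, so the tight sequence $g_j$ is uniformly integrable. If $x=0$, then $g_j\to0$ locally in measure. By Vitali's theorem $\int g_j\to0$, which is absurd.

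\emph{Step 2: $Y_j=X_j-X$ tends to zero strongly.} The functions $\Theta_j=Y_j(v)e^{-|v+v_*|^2}$ are bounded in norm. By conservation of momentum,
\[
(B_j,\Theta_j')=\iint B_j\,e^{-|v+v_*|^2}S_j\,dv\,dv_*,\qquad S_j=\int|u\cdot n|\,Y_j(v')\,dn .
\]
For fixed $u$, the function $S_j$ is $|u|$ times a spherical mean of $Y_j$. As a function of $v$, it is thus obtained from $Y_j$ by a Fourier multiplier bounded by $\min(|u|,C/|\zeta|)$. The transforms $\widehat Y_j$ are bounded in $H^{3/2}$ and tend weakly to zero, so they tend to zero in $L^2_{\rm loc}$. Hence $S_j\to0$ in $L^2(\{|u|\le L\})$ for every $L$. The region $|u|>L$ contributes $O(1/L)$, so $(B_j,\Theta_j')\to0$.

By \eqref{eq:almost}, $(B_j,\Theta_j)=\alpha_j^2(B_j',\Theta_j')\to0$. This says that
\[
\int X_jY_j\,m[\sqrt{g_j}]+\int\sqrt{G_j}\,Y_j\,m[X_j]\to0,\qquad m[y](v)=\int|u|\,y(v_*)e^{-|v+v_*|^2}dv_* .
\]
The map $m$ turns weak $L^2$ convergence into locally uniform convergence, and $|m[y]|\le C\jp v\|y\|_{L^2}$. It follows that $\int Y_j^2m[x]\to0$. By Step 1 the continuous function $m[x]$ is everywhere positive. As $Y_j^2$ is bounded in $L^1_3$, we conclude that $\int Y_j^2\jp v^2\to0$. In particular $\|X\|_{L^2}=1$.

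\emph{Step 3: the limit.} Now $B_j\to B=X\otimes x+\sqrt M\otimes X$ in norm. Composition with the collision map is strongly continuous in $\alpha$, so by \eqref{eq:almost} $B$ is invariant under elastic collisions. We use two classical facts (see \cite{CIP,V}). A density $g\in L^1_2$ with $gg_*=g'g_*'$ a.e.\ is a Maxwellian, and a measurable collision invariant is a linear combination of $1,v,|v|^2$.

If $r>0$, then $x\otimes x=\sqrt{M\otimes M}+rB$ is invariant and $x^2\in\cP$. So $x^2=M$ and $X=0$. If $r=0$, then $X/\sqrt M$ is a collision invariant. Passing to the limit in $\int X_j(\sqrt{g_j}+\sqrt{G_j})(1,v,|v|^2)=0$ shows that it is orthogonal in $L^2(M)$ to all collision invariants, so again $X=0$. Both cases contradict Step 2.
\end{proof}

These lemmas already give monotonicity. For exponential decay we must also control high peaks of $g$, which the quantities $N_p$ do not detect. The tool is a weighted form of the subadditivity of entropy over orthogonal marginals.

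\begin{lem}\label{lem:peaks}
$\cA\le-\frac13\int\nu_g\,g\log^+g+CN_{k+1}$.
\end{lem}
\begin{proof}
Write $\log h=\chi+\log\tilde h$, where $\chi=\log^+g$ and $\tilde h=\min(g,1)/G$. With $\tilde a=\tilde h\tilde h_*$,
\[
\cA=\int Q(g,g)\chi+\int\tilde I\,dJ,\qquad\tilde I=a\log\frac{\tilde a'}{\tilde a}-2\Delta\xi .
\]
If $E\le1$, then $h,h_*\le4$, and so $\tilde a=a$ because $G\le\frac14$. Hence $\tilde I\le I\le CE$ by \eqref{eq:smallE}. If $E>1$, then $\log\tilde a'\le-\log(G'G_*')\le CZ^k$ by Theorem \ref{thm:approx}, and $-a\log\tilde a\le h+h_*\le CE$. In both cases $\tilde I\le CZ^kE$. By \eqref{eq:E} it remains to prove
\begin{equation}\label{eq:gain}
\int Q^+(g,g)\chi\le\frac23\int\nu_g\,g\chi+CN_2 .
\end{equation}

Split $g=g_1+g_2$ with $g_2=g\mathbf 1_{\{h>4\}}$. Then $g_1\le4G$, $g_2\le4G\xi^2$ and $\chi,\chi^2\le g_2$. In particular $\Rad g_1$, $g_1*|\cdot|^{-1}$ and $\chi*|\cdot|^{-1}$ are bounded by $C$. Lemma \ref{lem:radon} gives
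\[
\int Q^+(g,g_1)\chi\le C\iint\frac{(g_1+g_2)(v)\,\chi(w)}{|v-w|}\,dv\,dw\le C\int g_2\le CN_0 .
\]

In $\int Q^+(g,g_2)\chi$ we use $\chi(v')\le\log Y+g_2(v')/Y$, which holds for any $Y\ge1$, with
\[
Y=\big(1+\Rad g_2(n,v_*\cdot n)\big)\big(1+|u\cdot n|^{-1}\big).
\]
Integrating first over the planes $v_*\cdot n=v\cdot n+t$, we see that $g_2(v')/Y$ contributes at most
\[
\int g(v)\iint t^2g_2(v+\beta tn)\,dt\,dn\,dv=\frac1{\pi\beta^3}\int g_2 .
\]
Since $|t|\log(1+|t|^{-1})\le1$, the logarithm of the second factor of $Y$ contributes at most $2\int g_2$.

For the first factor we use $|u\cdot n|\le|u|$ and the fact that $dn$ has total mass $2$. The contribution is at most
\[
\frac23\,\mathbb E\int\nu_g\,g_2\log\Pi\,dw,\qquad\Pi(w)=\prod_{i=1}^3\big(1+\Rad g_2(e_i,w\cdot e_i)\big),
\]
where $\mathbb E$ is the average over orthonormal frames $(e_1,e_2,e_3)$. The inequality $x\log(1+y)\le x\log(1+x\omega)+y/\omega$, valid for $x,y\ge0$ and $\omega>0$, gives
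\[
g_2\log\Pi\le g\chi+g_2\log(2\jp w^7)+(\Pi-1)\jp w^{-7}.
\]
Finally $\nu_g\le2\jp w$, and
\[
\int(\Pi-1)\jp w^{-6}dw\le\int(\Pi-1)\prod_i\jp{w\cdot e_i}^{-2}dw\le\Big(\pi+\int g_2\Big)^3-\pi^3\le CN_0 .
\]
This proves \eqref{eq:gain}.
\end{proof}

\begin{thm}\label{thm:production}
There are $A_1,\eta_0,c>0$ such that for small $\ep$, $A_1\mu\le\eta\le\eta_0$ and every regular $g\in\cP$,
\[
\cD_\eta(g)\ge c\,\eta\,\bar\nu(g)\,\cH_\eta(g),\qquad\text{where }\ \bar\nu(g)=\iint gg_*|u| .
\]
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:coercive} with $K=2C_1/c_1$, and let $\eta_0=\min(1,c_K/C_1)$. Considering separately $N_{k+1}>KN_0$ and $N_{k+1}\le KN_0$, we find that
\[
\eta C_1N_0\le D+\tfrac12c_1\eta N_{k+1}.
\]
For $A_1$ large, Lemmas \ref{lem:R}, \ref{lem:Bterm} and \ref{lem:Aterm} then give
\[
\cD_\eta\ge\big(\tfrac12c_1\eta-C\mu\big)N_{k+1}\ge\tfrac14c_1\eta N_{k+1}.
\]
With Lemma \ref{lem:peaks} in place of Lemma \ref{lem:Aterm} we get $\cD_\eta\ge\frac13\int\nu_gg\log^+g-CN_{k+1}$. Together, these two bounds yield
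\[
\cD_\eta\ge c\eta\Big(N_{k+1}+\int\nu_g\,g\log^+g\Big).
\]

Where $h\le4$ we have $h\log h-h+1\le9\xi^2$. Where $h>4$ we have $g\le4G\xi^2$, and $\log h\le\log^+g+C\jp v^k$ by Theorem \ref{thm:approx}. Hence $\cH_\eta\le\int g\log^+g+CN_k$. To conclude, note that $\bar\nu\le\sqrt6$, and that $\bar\nu\le2\nu_g$ everywhere by the triangle inequality.
\end{proof}

\section{The $H$-Theorem and the Size of the Correction}\label{sec:H}

We first pass from the entropy production inequality to arbitrary solutions.

\begin{thm}\label{thm:H}
Let $\ep$ be small and $A_1\mu\le\eta\le\eta_0$. If $f_0\in L^1_3$ has finite entropy, then
\[
\cH_\eta(g_t)\le e^{-c\eta(\tau(t)-\tau(s))}\,\cH_\eta(g_s)<\infty,\qquad0\le s\le t .
\]
\end{thm}
\begin{proof}
We have $\dot\tau=\ell\,\bar\nu(g_t)$. So for the data of Lemma \ref{lem:derivative} the claim follows from Theorem \ref{thm:production}.

In general, let $f_0^j$ be obtained by normalizing and centering $\min(f_0,j)\mathbf 1_{\{|v|\le j\}}+M/j$. Lemma \ref{lem:derivative} applies to these data. They converge to $f_0$ in $L^1_3$, and their entropies converge by dominated convergence. As $|\log G|\le C\jp v^3$, we get $\cH_\eta(g_0^j)\to\cH_\eta(g_0)$.

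By \eqref{eq:m3} the third moments of the solutions are bounded on bounded time intervals, uniformly in $j$. So \eqref{eq:stab} gives $g_t^j\to g_t$ in $L^1$ and $\tau^j(t)\to\tau(t)$. Fatou's lemma proves the claim for $s=0$. In particular $f_s$ has finite entropy for every $s$, and we may restart the solution at time $s$.
\end{proof}

\begin{cor}
For small $\ep$, every such solution satisfies $H(g_t|G)=O(t^{-c/\ep})$ as $t\to\infty$, with $c$ independent of $\alpha$ and of $f_0$.
\end{cor}
\begin{proof}
Let $y=\int g_t|v|^3$. We have $y^2\le3\int g_t|v|^4$ and $\kappa(g_t)\le C\ep y$. By \eqref{eq:ell} and \eqref{eq:m3}, for small $\ep$,
\[
\dot y\le\ell\,(Cy-cy^2),\qquad\frac d{dt}\frac1\ell\le C\ep y .
\]
Thus $y$ is bounded and $\int_0^\infty\ell=\infty$. Consequently $y\le C$ for large $t$, and then $\ell\ge c/(\ep t)$ for large $t$. Since $\bar\nu(g_t)\ge\int g_t|v|\ge9/y$, we get $\tau(t)\ge(c/\ep)\log t-O(1)$. Apply Theorem \ref{thm:H} with $\eta=\eta_0$.
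\end{proof}

We now show that $\eta$ cannot be of smaller order. Fix $\theta\in(0,1)$ and start the solution from the mixture $F_\delta\in\cP$ of \eqref{eq:mix}, with
\[
\delta=\delta_\alpha=\theta^2(1-\alpha)^2 .
\]
In the next two lemmas $\alpha\to1$ with $\theta$ fixed, and $C$ does not depend on $\theta$.

\begin{lem}\label{lem:start}
We have $W(F_\delta)\le C\theta^{2-k}/\mu$ and
\[
\limsup_{\alpha\to1}H(F_\delta|G)\le\frac32\log2-\frac34+C\theta .
\]
\end{lem}
\begin{proof}
First, $W(F_\delta)\le\int(F_\delta+G)|v|^k\le C\delta^{1-k/2}$. Next, by convexity,
\[
H(F_\delta|G)\le\delta H\big(M_{\frac1{2\delta}}\big|G\big)+(1-\delta)H\big(M_{\frac1{2(1-\delta)}}\big|G\big).
\]
Since $M_{1/(2\delta)}\le1$, Lemma \ref{lem:G}$(ii)$ bounds the first term by $C\sqrt\delta/\ep=C\theta$. By Theorem \ref{thm:approx} the second term tends to $H(M_{1/2}|M)=\frac32\log2-\frac34$.
\end{proof}

\begin{lem}\label{lem:later}
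At time $t=\sqrt\ep$,
\[
\liminf_{\alpha\to1}H(g_t|G)\ge\frac32\log2 .
\]
\end{lem}
\begin{proof}
Let $m_3(s)=\int f_s|v|^3$. The second moment is at most $3$, so \eqref{eq:m3} gives $\dot m_3\le Cm_3-cm_3^2$. As $m_3(0)\le C\delta^{-1/2}$,
\[
m_3(s)\le\frac C{s+\sqrt\delta}\qquad\text{for }0\le s\le1 .
\]
By \eqref{eq:ell}, $1-\ell(t)^2\le C\ep\int_0^tm_3\le C\ep\log(1/\delta)\to0$. Also $\|f_t-F_\delta\|_{L^1}\le Ct\to0$. Hence $g_t\to M_{1/2}$ in $L^1$, and $\int g_t\jp v^3\le C\ep^{-1/2}$.

Theorem \ref{thm:approx} now gives
\[
H(g_t|G)\ge H(g_t|M)-C\sqrt\ep=\int g_t\log g_t+\frac32\log2\pi+\frac32-C\sqrt\ep .
\]
The functional $\int g\log g$ is lower semicontinuous in $L^1$ on sets of bounded energy. Its value at $M_{1/2}$ is $-\frac32\log\pi-\frac32$, which proves the lemma.
\end{proof}

The following theorem completes the proof of the main result.

\begin{thm}\label{thm:sharp}
There are $\theta,A_0>0$ such that for small $\ep$ and $0\le\eta\le A_0\mu$, the solution starting from $F_{\delta_\alpha}$ satisfies
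\[
\cH_\eta(g_{\sqrt\ep})\ge\cH_\eta(g_0)+\frac12 .
\]
\end{thm}
\begin{proof}
With $C$ as in Lemma \ref{lem:start}, choose $\theta$ so that $C\theta\le\frac1{10}$, and then $A_0$ so that $CA_0\theta^{2-k}\le\frac1{10}$. Since $W\ge0$, Lemmas \ref{lem:start} and \ref{lem:later} show that $\cH_\eta$ increases by at least $\frac34-\frac15-o(1)$.
\end{proof}

\begin{rem}
The same two lemmas apply to any nonnegative correction of $H(\cdot|G)$, local or not. If the corrected functional never increases, then the correction is at least $\frac34-C\theta-o(1)$ at $F_{\delta_\alpha}$. For an exponent $0\le k\le2$ we would have $W\le8$ on all of $\cP$, so no small multiple of $W$ would work. This is why we take $k>2$.
\end{rem}

\section{Final Remarks}\label{sec:final}

The theorem concerns weakly inelastic spheres in three dimensions, and we claim nothing for strong inelasticity. Because Lemma \ref{lem:coercive} is proved by compactness, we have no numerical values for $\alpha_0$ and $\eta_0$. Is some functional of the form $\cH_\eta$ monotone for every $\alpha$?

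The restriction $k\le\frac52$, rather than $k\le3$, enters only through the lower bound on $q$ in Corollary \ref{cor:lambda}. A uniform bound $v\cdot\nabla\log G\ge-C\jp v^3$ would allow $k=3$. The correction would then have the same order and the same weight as the energy dissipation in \eqref{eq:ell}.

Finally, we have not treated the driven gases of \cite{MPV,GS}. There the temperature cannot be scaled out, so an entropy has to control it together with the shape.

\appendix
\section{Computations on a Single Collision}

The facts below are standard. We record them in the normalization of this paper.

\begin{lem}\label{lem:coll}
(The Collision Map) For fixed $n$, the map $(v,v_*)\mapsto(v',v_*')$ has inverse
\[
\check v=v-\frac\beta\alpha(u\cdot n)n,\qquad\check v_*=v_*+\frac\beta\alpha(u\cdot n)n .
\]
It lowers $|v|^2+|v_*|^2$ by $\frac12(1-\alpha^2)(u\cdot n)^2$, and
\[
\alpha^2\iiint|u\cdot n|F'=\iiint|u\cdot n|F,\qquad Q^+(f,g)(v)=\frac1{\alpha^2}\iint|u\cdot n|f(\check v)g(\check v_*)\,dv_*dn .
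\]
Under $|u\cdot n|\,dn/|u|$, the vector $(u\cdot n)n$ is uniform on the sphere with diameter $[0,u]$.
\end{lem}
\begin{proof}
The map fixes $v+v_*$ and the part of $u$ orthogonal to $n$, and it multiplies $u\cdot n$ by $-\alpha$. This gives all the claims but the last. The vector $(u\cdot n)n$ lies on the stated sphere, its law is invariant under rotations about $u$, and its component $(u\cdot n)^2/|u|$ along $u$ is uniform on $[0,|u|]$. Archimedes' theorem finishes the proof.
\end{proof}

\begin{lem}\label{lem:povzner}
(Povzner Inequality) Let $p\in\{k,3\}$. There is $\gamma<1$ such that, for all $z$ close enough to $1$, the integral
\[
\int|u\cdot n|\Big(|v-z(u\cdot n)n|^p+|v_*+z(u\cdot n)n|^p\Big)dn
\]
is at most $\gamma|v|^{p+1}+C|v|^p|v_*|$ if $|v_*|\le|v|$, and at most $C|v_*|^{p+1}$ otherwise. Consequently, for small $\ep$, the moments $m_p=\int f_t|v|^p$ of a solution satisfy
\begin{equation}\label{eq:m3}
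\dot m_3\le-c\,m_4+Cm_1m_3 .
\end{equation}
\end{lem}
\begin{proof}
The second bound is clear. For the first, homogeneity lets us assume that $|v|=1$. The integral is Lipschitz in $(z,v_*)$ on bounded sets. At $z=1$, $v_*=0$ it equals
\[
\int_0^12s\big((1-s^2)^{p/2}+s^p\big)ds=\frac4{p+2}<1 .
\]
For \eqref{eq:m3}, symmetrize the gain term so that $|v_*|\le|v|$, and use $\nu_f\ge|v|$ in the loss term.
\end{proof}

The last lemma goes back to Carleman (\cite{Ca}) in the elastic case. Let $\Rad g(n,s)$ be the integral of $g$ over the plane $\{v\cdot n=s\}$.

\begin{lem}\label{lem:radon}
(Plane Integrals) For $f,g\ge0$,
\begin{gather*}
Q^+(f,g)\le\frac{\|\Rad g\|_\infty}{\pi\beta^2}\,f*|\cdot|^{-1},\qquad f*|\cdot|^{-1}\le2\|\Rad f\|_\infty,\\
\Rad Q^+(f,g)\le\frac1\beta\|f\|_{L^1}\|g\|_{L^1}.
\end{gather*}
\end{lem}
\begin{proof}
Integrating in $v_*$ over planes orthogonal to $n$ gives
\[
\int Q^+(f,g)\varphi=\int f(v)\iint|t|\,\Rad g(n,v\cdot n+t)\,\varphi(v+\beta tn)\,dt\,dn\,dv .
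\]
The map $(t,n)\mapsto w=v+\beta tn$ sends $t^2dt\,dn$ to $dw/(\pi\beta^3)$, which proves the first bound. The second follows from the identity $(f*|\cdot|^{-1})(w)=\int\Rad f(n,w\cdot n)\,dn$. For the third, fix $v$ and $v_*$. By Lemma \ref{lem:coll}, any component of $v'$ is uniform on an interval of length $\beta|u|$, while the total collision rate is $|u|$.
\end{proof}

\end{document}
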